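# All scaling limits, other than a single jump, of a random walk conditioned to reach a high level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foss and Puhalskii proved that a random walk conditioned to reach a high level converges to a conditioned stable subordinator. They assumed Cramér's condition, a regularly varying tilted tail of index $-\alpha$ with $\alpha\in(1/2,1)$, and a local smoothness condition. We give necessary and sufficient conditions for this convergence, for every $\alpha\in(0,1]$ and among all walks drifting to $-\infty$. We also show that no other scaling limit can occur, apart from limits that cross the whole distance in one jump. Under Cramér's condition and regular variation alone, convergence holds along a set of levels of density one.

## 1. Introduction and results

### 1.1 Setting and earlier work

Let $S_n=\xi_1+\dots+\xi_n$ be a random walk with generic step $\xi$. Our only standing assumptions are
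$$S_n\to-\infty\ \text{ a.s.},\qquad P(\xi>0)>0 .$$
Put $M=\sup_{n\ge0}S_n$, and for $r>0$ put
$$\tau_r=\min\{n:S_n\ge r\},\qquad \psi(r)=P(M\ge r),\qquad Q_r=P(\,\cdot\mid\tau_r<\infty).$$
We write $Q_r[\,\cdot\,]$ for expectation under $Q_r$. A *time scale* is any function $a:(0,\infty)\to(0,\infty)$. We study
$$Y^a_r(t)=r^{-1}S_{\lfloor ta(r)\rfloor\wedge\tau_r},\qquad t\ge0,$$
under $Q_r$ as $r\to\infty$, in the space $D=D[0,\infty)$ with the $J_1$ topology.

If $\xi$ is arithmetic with span $h$, set $\langle r\rangle=h\lceil r/h\rceil$ and $c_h=h/(1-e^{-\gamma h})$. Otherwise set $h=0$, $\langle r\rangle=r$ and $c_h=1/\gamma$. Here $\gamma$ is the exponent in Cramér's condition,
$$Ee^{\gamma\xi}=1\quad\text{for some }\gamma>0. \tag{Cr}$$
When (Cr) holds, let $P^*$ be the law of the walk with step distribution $F(dx)=e^{\gamma x}P(\xi\in dx)$, and put
$$\bar F(x)=F((x,\infty)),\qquad m(x)=\int (y\wedge x)\,F(dy).$$
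Write $RV_\beta$ for the functions regularly varying at infinity with index $\beta$. For $\alpha\in(0,1)$, the conditions $m\in RV_{1-\alpha}$ and $\bar F\in RV_{-\alpha}$ are equivalent, and they give $x\bar F(x)\sim(1-\alpha)m(x)$. Standard facts on regular variation are taken from [5].

The best earlier results known to me are the following.

* **Paths.** If (Cr) holds and $F$ has finite mean, the limit is a straight line (Asmussen [1]). For infinite mean, Foss and Puhalskii [9, Theorem 2.2] obtained a conditioned stable subordinator. They assume (Cr), $\bar F\in RV_{-\alpha}$ with $\alpha\in(1/2,1)$, and, for some constants $B,C>0$ and $\rho\in(0,1)$,
$$\bar F(yx)/\bar F(x)\le1+C(1-y)\quad\text{for large $x$ and } y\in[\rho,1-B/x]. \tag{FP}$$
* **Probabilities.** Korshunov [13] found the asymptotics of $\psi$ for $\alpha>1/2$. For $\alpha\le1/2$, Caravenna and Doney [6] showed that a law $F$ on $[0,\infty)$ with $\bar F\in RV_{-\alpha}$ satisfies the strong renewal theorem if and only if
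$$\lim_{\delta\downarrow0}\limsup_{x\to\infty}\ x\bar F(x)\int_{[x-\delta x,\,x-1]}\frac{F(ds)}{(x-s)\bar F(x-s)^2}=0. \tag{CD}$$
Kevei [11] extended this to exponential left tails and obtained the asymptotics of $\psi$ under (CD). Uchiyama [16] proved the strong renewal theorem for slowly varying truncated means.

All these results assume regularity of the step law in advance. The converse statements below assume none.

### 1.2 The limit processes

For $\alpha\in(0,1]$, let $X$ be the subordinator with $Ee^{-\lambda X(t)}=e^{-t\lambda^\alpha}$. For $\alpha=1$, put $Z_1(t)=t\wedge1$ and $\zeta=1$.

For $\alpha<1$, let $g_t$ be the density of $X(t)$, so that $\int_0^\infty g_t(x)\,dt=x^{\alpha-1}/\Gamma(\alpha)$. Let $\zeta$ have density $t\mapsto\Gamma(\alpha)g_t(1)$. Given $\zeta$, let $Z_\alpha$ be a bridge of $X$ from $0$ to $1$ of duration $\zeta$, kept at $1$ afterwards. Then $0<\zeta<\infty$ and $Z_\alpha(\zeta-)=1$ a.s. Integrating the bridge density over the duration gives
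$$E[f(Z_\alpha(\cdot\wedge t));\zeta>t]=E\big[f(X(\cdot\wedge t))(1-X(t))^{\alpha-1};X(t)<1\big]. \tag{1}$$
Thus $Z_\alpha$ is the stable subordinator conditioned to hit $1$ continuously [9, 14]. The limit process in [9] is $Z_\alpha(\Gamma(1-\alpha)\,\cdot)$.

### 1.3 New results

Let $0=H_0<H_1<\cdots$ be the strict ascending ladder heights, and let $N_r=\min\{k:H_k\ge r\}$. On $\{\tau_r<\infty\}$ they cut $[0,r]$ into pieces of lengths $\ell_k=H_k\wedge r-H_{k-1}$, $1\le k\le N_r$. Put
$$W_r=\sum_{k\le N_r}(\ell_k/r)^2,\qquad w(r)=Q_r[W_r].$$
So $w(r)$ is the conditional probability that two independent uniform levels in $[0,r]$ are first crossed at the same step.

**Theorem 1 (domain of attraction).** *For $\alpha\in(0,1]$ the following are equivalent.*

* *(i) $Y_r^a\Rightarrow Z_\alpha$ for some time scale $a$.*
* *(ii) $w(r)\to(1-\alpha)/(1+\alpha)$.*
* *(iii) $e^{\gamma\langle r\rangle}\psi(r)\in RV_{\alpha-1}$ for some $\gamma>0$.*
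* *(iv) Condition (Cr) holds, $m\in RV_{1-\alpha}$, and, if $\alpha\le1/2$, $F$ satisfies (CD).*

*In that case $(Y_r,\zeta_r)\Rightarrow(Z_\alpha,\zeta)$, where, for large $r$,*
$$b(r)=\frac{r}{\Gamma(2-\alpha)\,m(r)},\qquad Y_r=Y_r^b,\qquad \zeta_r=\frac{\tau_r}{b(r)} .$$

In particular, (FP) can be deleted from the theorem of Foss and Puhalskii, and their remaining hypotheses are necessary.

**Theorem 2 (classification).** *Suppose $Y^a_r\Rightarrow Z$ for some time scale $a$, where $\sup_tZ(t)\ge1$ a.s. Then exactly one of the following holds.*

* *Almost surely, $Z$ stays in $(-\infty,0]$ until it jumps into $[1,\infty)$.*
* *Conditions (i)–(iv) hold for some $\alpha\in(0,1]$, the ratio $a(r)/b(r)$ tends to some $c\in(0,\infty)$, and $Z$ has the law of $Z_\alpha(c\,\cdot)$.*

The first alternative is the familiar single big jump, as in [3]. We do not characterise its domain of attraction.

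The third theorem describes what happens without any local condition. Assume (Cr) and $m\in RV_{1-\alpha}$ with $\alpha\in(0,1]$. Let $T=\min\{n:S_n>0\}$ and $\mu=E^*T$, which is finite (see §2). Fix $r_0>0$ with $m(r_0)>0$, and put
$$u(r)=e^{\gamma\langle r\rangle}\psi(r),\qquad v(r)=\frac{c_h\,P(M=0)}{\Gamma(\alpha)\Gamma(2-\alpha)\,\mu\, m(r\vee r_0)},\qquad q(r)=\frac{v(r)}{u(r)} .$$
The function $v$ is positive, bounded, nonincreasing and in $RV_{\alpha-1}$. The definition of $u$ needs only (Cr).

**Theorem 3 (no local condition).** *Assume (Cr) and $\bar F\in RV_{-\alpha}$ with $\alpha\in(0,1)$.*

*(a) For every $t>0$,*
$$P(tb(r)<\tau_r<\infty)\sim e^{-\gamma\langle r\rangle}v(r)\,P(\zeta>t).$$
*Conditionally on this event, $(Y_r,\zeta_r)$ converges in law to $(Z_\alpha,\zeta)$ conditioned on $\zeta>t$.*

*(b) We have $\limsup q(r)=1$. If $r_k\to\infty$ and $q(r_k)\to q_0$, then the $Q_{r_k}$-law of $\zeta_{r_k}$ converges to $q_0P(\zeta\in\cdot)+(1-q_0)\delta_0$. Moreover $(Y_{r_k},\zeta_{r_k})\Rightarrow(Z_\alpha,\zeta)$ if and only if $q_0=1$.*

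*(c) We have $(Y_r,\zeta_r)\Rightarrow(Z_\alpha,\zeta)$ as $r\to\infty$ outside a set of Lebesgue density zero.*

**Example.** Fix $\alpha\in(0,1)$ and $\beta>\alpha$. On $(0,\infty)$ let $F$ have mass $1/2$ and be proportional to
$$x^{-1-\alpha}1_{\{x>1\}}\,dx+\sum_{k\ge1}2^{-k\beta}\delta_{2^k}.$$
Put the remaining mass at the negative point for which $\int e^{-x}F(dx)=1$, and let $\xi$ have law $e^{-x}F(dx)$.

For $\alpha\le1/2$, the density contributes $O(\delta^{2\alpha})$ to (CD). The atoms contribute $O(x^{1-\alpha-\beta})$, and this order is attained at $x=2^k+1$. So, for every $\alpha\in(0,1)$, convergence to $Z_\alpha$ holds exactly when $\beta>1-\alpha$. The theorem in [9] requires both $\alpha>1/2$ and $\beta\ge1+\alpha$.

**Credit for methods.** The strong renewal theorems are used as cited results. Setting aside atypically short paths, and the density-one phenomenon for renewal sequences, are familiar from [10, 6]. The truncated exponentials in Proposition 9 are in the spirit of Foss and Korshunov [8]. Turning a conditional moment into a differential equation for a Laplace transform, as in Proposition 10, goes back to Lukacs [15]. For unconditioned renewal processes, converse results include the Dynkin–Lamperti theorem [5, §8.6] and Kevei's recent theorem [12]; we use neither.

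## 2. Preliminaries

The letter $C$ denotes constants that may change from line to line.

### 2.1 A continuous functional

For $x\in D$ with $x(0)=0$, put $\bar x(t)=1\wedge\sup_{s\le t}x(s)$ and $\Phi(x)=\sum_t(\Delta\bar x(t))^2\in[0,1]$. For every time scale $a$ we have $W_r=\Phi(Y_r^a)$.

**Lemma 4.** *$\Phi$ is continuous at every $x$ with $\sup x\ge1$. Also $E\Phi(Z_\alpha)=(1-\alpha)/(1+\alpha)$.*

*Proof.* Let $x_n\to x$. Time changes do not affect $\Phi$, so we may assume that the convergence is locally uniform. The functions $\bar x_n$ are nondecreasing and at most $1$, and $\bar x(\infty)=1$. Hence $\bar x_n\to\bar x$ uniformly on $[0,\infty)$, and
$$|\Phi(x_n)-\Phi(x)|\le\sum_t|\Delta\bar x_n-\Delta\bar x|\,(\Delta\bar x_n+\Delta\bar x)\le4\|\bar x_n-\bar x\|_\infty\to0 .$$

Clearly $\Phi(Z_1)=0$. For $\alpha<1$, (1) shows that $Z_\alpha$ has expected occupation density $x^{\alpha-1}(1-x)^{\alpha-1}/\Gamma(\alpha)$ on $(0,1)$. From $x$ it jumps by $y\in(0,1-x)$ at rate $(1-\frac y{1-x})^{\alpha-1}\alpha y^{-1-\alpha}dy/\Gamma(1-\alpha)$; see [9, §2]. The compensation formula and the Dirichlet integral give
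$$E\Phi(Z_\alpha)=\frac{\alpha}{\Gamma(\alpha)\Gamma(1-\alpha)}\iint_{x,y>0,\ x+y<1}x^{\alpha-1}y^{1-\alpha}(1-x-y)^{\alpha-1}\,dx\,dy=\frac{1-\alpha}{1+\alpha}.\qquad\square$$

### 2.2 Ladder heights

Let $G(dx)=P(S_T\in dx,\,T<\infty)$, a measure of mass $p\in(0,1)$, and let $U_G=\sum_{k\ge0}G^{*k}$. Then
$$P(M\in dx)=(1-p)\,U_G(dx). \tag{2}$$
The measure $G$ is arithmetic with span $h$ if and only if $\xi$ is [2, Chapter VIII].

**Lemma 5.** *The interval $\Theta=\{\theta\ge0:Ee^{\theta M}<\infty\}$ is bounded. If $\Theta=[0,\gamma)$, then (Cr) holds with this $\gamma$.*

*Proof.* We claim that $\theta>0$ lies in $\Theta$ if and only if $Ee^{\theta\xi}<1$. Sufficiency follows from $e^{\theta M}\le\sum_ne^{\theta S_n}$. For necessity, take $\xi$ independent of $M$. Then $M$ has the law of $(\xi+M)^+$, and $P(\xi+M<0)>0$. So $Ee^{\theta M}>Ee^{\theta\xi}Ee^{\theta M}$ whenever $Ee^{\theta M}$ is finite.

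Since $Ee^{\theta\xi}\to\infty$, the set $\Theta$ is bounded. If $\Theta=[0,\gamma)$, Fatou's lemma gives $Ee^{\gamma\xi}\le1$, and the claim excludes strict inequality. $\square$

**For the rest of §2, assume (Cr).** We have $F((-\infty,-x])\le e^{-\gamma x}$ and $\kappa:=E^*e^{-\gamma\xi/2}=Ee^{\gamma\xi/2}<1$. Hence $E^*\xi\in(0,\infty]$ and
$$P^*(S_n\le0)\le\kappa^n. \tag{3}$$
In particular $\mu<\infty$. Under $P^*$, the first ladder height has law $K(dx)=e^{\gamma x}G(dx)$, with renewal measure $U(dx)=e^{\gamma x}U_G(dx)$. Put
$$m_K(x)=\int_0^x\bar K(y)\,dy,\qquad \phi(\lambda)=\int(1-e^{-\lambda x})\,K(dx).$$

**Lemma 6.** *We have $m_K\sim\mu m$. If $\bar F\in RV_{-\alpha}$ with $\alpha\in(0,1)$, then $\bar K\sim\mu\bar F$, and $K$ satisfies (CD) if and only if $F$ does.*

*Proof.* The measure $V(dy)=\sum_{n\ge0}P^*(-S_n\in dy,\,T>n)$ on $[0,\infty)$ has mass $\mu$, and $V(\{0\})\ge1$. Decomposing at time $T-1$, as in [13], gives
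$$K(B)=\int V(dy)\,F(B+y),\qquad B\subset(0,\infty). \tag{4}$$
If $E^*\xi<\infty$, then $m_K\sim\mu m$ is Wald's identity. Otherwise it follows by dominated convergence from $m_K(x)=\int V(dy)\int_y^{x+y}\bar F$ and $m(x)\sim\int_0^x\bar F\to\infty$. The relation $\bar K\sim\mu\bar F$ also follows by dominated convergence.

By (4), $\bar F\le\bar K\le\mu\bar F$ on $(0,\infty)$. So in (CD) for $K$ we may replace $\bar K$ by $\bar F$. Let $I_F(\delta,x)$ be the integral in (CD), and let $I_K(\delta,x)$ be the same integral against $K(ds)$. For $\delta<1$, (4) gives
$$I_F(\delta,x)\le I_K(\delta,x)\le\int V(dy)\,I_F(\delta,x+y).$$
For large $x$ and all $y\ge0$ we have $x\bar F(x)\le2(x+y)\bar F(x+y)$, because $x\bar F(x)\sim(1-\alpha)m(x)$ and $m$ is nondecreasing. The equivalence follows. $\square$

### 2.3 Exact formulas

The change of measure and the Markov property give
$$u(r)\,Q_r(A)=E^*\big[e^{-\gamma(S_{\tau_r}-\langle r\rangle)};A\big],\qquad A\in\mathcal F_{\tau_r}, \tag{5}$$
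$$u(r)\,Q_r(A,\ \tau_r>n)=E^*[u(r-S_n);A,\ \tau_r>n],\qquad A\in\mathcal F_n. \tag{6}$$
In particular $0<u\le1$.

Put $z(y)=0$ for $y\le0$. For $y>0$ put
$$z(y)=e^{\gamma\langle y\rangle}G([y,\infty))=\int_{[y,\infty)}e^{-\gamma(s-\langle y\rangle)}K(ds).$$
Independence of the ladder steps gives, for $k\ge0$,
$$u(r)\,Q_r(N_r=k+1,\ \ell_1\in dy_1,\dots,\ell_k\in dy_k)=K(dy_1)\cdots K(dy_k)\,z(r-y_1-\dots-y_k). \tag{7}$$
Hence $u=\sum_{k\ge0}K^{*k}*z$. Writing $\hat f(\lambda)=\int_0^\infty e^{-\lambda r}f(r)\,dr$, we get
$$\hat u=\hat z/\phi,\qquad \hat z(0)=c_h\int(1-e^{-\gamma s})\,K(ds)=c_h(1-p). \tag{8}$$
For $0<\lambda\le\gamma/2$ and $j=1,2$ we have $\int_0^sy^je^{-\lambda y-\gamma(s-\langle y\rangle)}dy\le(2e^{\gamma h}/\gamma)\,s^je^{-\lambda s}$. Integrating against $K(ds)$ gives
$$|\hat z'(\lambda)|\le C\phi'(\lambda),\qquad 0\le\hat z''(\lambda)\le C|\phi''(\lambda)|. \tag{9}$$
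Since $\phi(\lambda)/\lambda=\int e^{-\lambda x}dm_K(x)$, Karamata's Tauberian theorem and Lemma 6 show that, for $\alpha\in(0,1]$,
$$\phi(1/r)\in RV_{-\alpha}\iff m\in RV_{1-\alpha},\qquad\text{and then }\ \phi(1/r)\sim\mu/b(r). \tag{10}$$

### 2.4 Overshoots and downward moves

Let $\Delta_r=S_{\tau_r}-r+\max_{i\le j\le\tau_r}(S_i-S_j)$. For $n<\tau_r$,
$$\max_{n\le k\le\tau_r}|S_k-S_n|\le r-S_n+\Delta_r. \tag{11}$$
For $\varepsilon>0$ and $r\ge1$ we claim that
$$u(r)\,Q_r(\Delta_r>2\varepsilon r)\le Cre^{-\gamma\varepsilon r}. \tag{12}$$
By (5), the event $\{S_{\tau_r}-r>\varepsilon r\}$ contributes at most $e^{\gamma h-\gamma\varepsilon r}$. Next, $e^{-\gamma S_n}$ is a $P^*$-martingale, so $P^*(\inf_nS_n<-\varepsilon r)\le e^{-\gamma\varepsilon r}$. By (5) and a union bound over the starting time $i<\tau_r$, a fall larger than $\varepsilon r$ contributes at most $e^{-\gamma\varepsilon r}E^*\tau_r$. Finally $E^*\tau_r=\mu U([0,r))\le Cr$. This proves (12).

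## 3. The probability of reaching the level

In §§3–4 assume (Cr) and $m\in RV_{1-\alpha}$ with $\alpha\in(0,1]$. The strong renewal theorem for $K$ is the statement
$$\lim_{x\to\infty}\Gamma(\alpha)\Gamma(2-\alpha)\,m_K(x)\,U([x,x+d))=d \tag{SRT}$$
for all $d>0$ (all $d\in h\mathbb N$ in the arithmetic case). We use the following published results about laws $K$ on $(0,\infty)$ with $m_K\in RV_{1-\alpha}$.

* **(R1)** If $\alpha\in(0,1)$, then (SRT) holds with $\liminf$ in place of $\lim$ (Garsia and Lamperti [10], Erickson [7]).
* **(R2)** If $\alpha\in(1/2,1)$, then (SRT) holds [10, 7]. If $\alpha\in(0,1/2]$, it holds if and only if $K$ satisfies (CD) [6, Theorem 1.4].
* **(R3)** If $\alpha=1$, then (SRT) holds. This is the classical renewal theorem for finite mean, and Uchiyama's theorem [16] for infinite mean.

**Lemma 7.**

*(a) $\liminf u(r)/v(r)\ge1$, and $\int_0^xu\sim\int_0^xv\sim xv(x)/\alpha$.*

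*(b) The statements $u\in RV_{\alpha-1}$, $u\sim v$ and (SRT) are equivalent.*

*(c) $\sum_{1\le j\le x}\ \sup_{(j-1,j]}|u-v|=o(xv(x))$.*

*Proof.* Let $\Lambda$ be Lebesgue measure on $[0,\infty)$, or $h$ times counting measure on $\{0,h,2h,\dots\}$ in the arithmetic case. Then $\int e^{-\gamma y}\Lambda(dy)=c_h$. On $[0,\infty)$ define
$$\nu_r(dy)=\Gamma(\alpha)\Gamma(2-\alpha)\,\mu\,m(r)\,U(\langle r\rangle+dy),\qquad r\ge r_0 .$$
Then (SRT) says that $\nu_r([0,y))\to\Lambda([0,y))$ for all $y>0$. By (2),
$$Q_r(M-\langle r\rangle\in dy)=q(r)\,c_h^{-1}e^{-\gamma y}\nu_r(dy),\qquad\text{so}\qquad \frac{u(r)}{v(r)}=\frac{\gamma}{c_h}\int_0^\infty e^{-\gamma y}\nu_r([0,y))\,dy. \tag{13}$$

(a) The first claim follows from (13), Fatou's lemma, and (R1) or (R3). The second follows from (8), (10) and Karamata's theorems.

(b) Under (SRT), monotonicity of $m_K$ gives $\nu_r([0,y))\le C(1+y)$ for large $r$. Dominated convergence in (13) then gives $u\sim v$, which implies $u\in RV_{\alpha-1}$.

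Conversely, let $u\in RV_{\alpha-1}$. Then $u(x)\sim\alpha x^{-1}\int_0^xu\sim v(x)$, so $q\to1$. For $y$ in the support of $\Lambda$,
$$Q_r(M-\langle r\rangle\ge y)=e^{-\gamma y}u(r+y)/u(r)\to e^{-\gamma y}.$$
So the law in (13) converges weakly to $c_h^{-1}e^{-\gamma y}\Lambda(dy)$. This gives (SRT).

(c) By (a), $\sup_{(j-1,j]}(v-u)^+=o(v(j))$. Together with $\int_0^xu\sim\int_0^xv$, this gives
$$\int_0^x|u-v|=o(xv(x)). \tag{14}$$
It remains to bound $(u-v)^+$. Fix $d\in(0,1)$, with $d<h$ in the arithmetic case. Every $s>1$ lies in an interval of length $d$ on which $u(s)\le e^{\gamma d}u(\cdot)$. In the nonarithmetic case take $(s-d,s]$ and use monotonicity of $\psi$. In the arithmetic case use that $u$ is constant on each $((k-1)h,kh]$. Averaging over this interval gives, for $j\ge3$,
$$\sup_{(j-1,j]}(u-v)^+\le e^{\gamma d}v(j-2)-v(j)+\frac{e^{\gamma d}}d\int_{j-2}^{j+1}|u-v| .$$
By (14), the sum over $j\le x$ is at most $\big((e^{\gamma d}-1)/\alpha+o(1)\big)xv(x)$. Let $d\downarrow0$. $\square$

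## 4. Convergence of paths

Let $X_r(t)=S_{\lfloor tb(r)\rfloor}/r$. Then
$$X_r\Rightarrow X\quad\text{under }P^*. \tag{15}$$
For $\alpha<1$ this is the stable functional limit theorem [9, Lemma A.3], since $b(r)\bar F(r)\to1/\Gamma(1-\alpha)$.

For $\alpha=1$ it is the weak law of large numbers. Indeed $x\bar F(x)=o(m(x))$, so the positive parts of the steps are handled by truncation at $r$ and Chebyshev's inequality. The negative parts are integrable. Monotonicity of the two sums makes the convergence locally uniform.

### Proof of Theorem 3

Here $\alpha<1$.

**Step 1: fixed times.** Let $0<s\le t$, and let $f$ be bounded and continuous on $D$. We show that
$$q(r)^{-1}Q_r[f(Y_r(\cdot\wedge s));\zeta_r>t]\to E[f(Z_\alpha(\cdot\wedge s));\zeta>t]. \tag{16}$$
Put $n=\lfloor tb(r)\rfloor$. By (6), the left side equals
$$E^*\Big[f(X_r(\cdot\wedge s))\frac{u(r-S_n)}{v(r)};\tau_r>n\Big].$$
By (3), the event $\{S_n\le0\}$ contributes $O(\kappa^n/v(r))=o(1)$.

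The local limit theorems of Gnedenko and Stone [5, §8.4] need no hypothesis beyond the domain of attraction. They give $\sup_xP^*(S_n\in[x,x+1])\le C/r$, where $C$ depends on $t$. By Lemma 7(c),
$$E^*\big[|u(r-S_n)-v(r-S_n)|;\,0<S_n<r\big]\le\frac Cr\sum_{j\le r+1}\sup_{(j-1,j]}|u-v|=o(v(r)).$$
So we may replace $u$ by $v$. Similarly, for $\varepsilon\in(0,1)$,
$$E^*[v(r-S_n);\,(1-\varepsilon)r\le S_n<r]\le\frac Cr\sum_{0\le j\le\varepsilon r}v(j)\sim\frac C\alpha\,\varepsilon^\alpha v(r).$$
On $\{0<S_n<(1-\varepsilon)r\}$, the difference $v(r-S_n)/v(r)-(1-X_r(t))^{\alpha-1}$ tends to $0$ uniformly. The functional
$$x\mapsto f(x(\cdot\wedge s))\,(1-x(t))^{\alpha-1}\,1\{0<x(t)<1-\varepsilon,\ \sup\nolimits_{[0,t]}x<1\}$$
is bounded and a.s. continuous at $X$. Apply (15), let $\varepsilon\downarrow0$, and use (1). This proves (16).

Taking $f=1$ gives the first assertion of (a), which can be written as
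$$Q_r(\zeta_r>t)\sim q(r)P(\zeta>t). \tag{17}$$

**Step 2: the whole path.** Work under $Q_r(\cdot\mid\zeta_r>t)$, and condition $Z_\alpha$ on $\zeta>t$. Fix $\eta>0$ and put $t_j=t+j\eta$ for $j\ge0$. Let $\sigma_r$ be the largest $t_j$ strictly below $\zeta_r$, and let $\sigma$ be the largest $t_j$ strictly below $\zeta$.

Subtract (16) for the pair $(t_j,t_{j+1})$ from (16) for the pair $(t_j,t_j)$, and normalise by (17). The law of $Y_r(\cdot\wedge\sigma_r)$ restricted to $\{\sigma_r=t_j\}$ then converges to that of $Z_\alpha(\cdot\wedge\sigma)$ restricted to $\{\sigma=t_j\}$. The limiting masses sum to one over $j$. Hence
$$(Y_r(\cdot\wedge\sigma_r),\sigma_r)\Rightarrow(Z_\alpha(\cdot\wedge\sigma),\sigma),\qquad Y_r(\sigma_r)\Rightarrow Z_\alpha(\sigma).$$
By (11),
$$\|Y_r-Y_r(\cdot\wedge\sigma_r)\|_\infty\le1-Y_r(\sigma_r)+\Delta_r/r,\qquad|\zeta_r-\sigma_r|\le\eta .$$
By (12) and (17), $\Delta_r/r\to0$ in probability. As $\eta\downarrow0$ we have $\sigma\to\zeta$ and $Z_\alpha(\sigma)\to Z_\alpha(\zeta-)=1$, so $Z_\alpha(\cdot\wedge\sigma)\to Z_\alpha$ uniformly. The approximation theorem [4, Theorem 3.2] completes the proof of (a).

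**Step 3: parts (b) and (c).** Lemma 7(a) gives $\limsup q\le1$. Since $v$ is nonincreasing, (14) gives
$$\frac1x\int_0^x|1/q(r)-1|\,dr\le\frac1{xv(x)}\int_0^x|u-v|\to0 .$$
So $q(r)\to1$ outside a set of density zero, and in particular $\limsup q=1$.

The limit law of $\zeta_{r_k}$ follows from (17). If $q_0<1$, it is not the law of $\zeta$. If $q_0=1$, then $Q_{r_k}(\zeta_{r_k}\le t)\to P(\zeta\le t)$, which tends to $0$ as $t\downarrow0$. Part (a) then gives the joint convergence. This proves (b) and (c). $\square$

### The case $\alpha=1$

**Proposition 8.** *If (Cr) holds and $m$ is slowly varying, then $(Y_r,\zeta_r)\Rightarrow(Z_1,1)$.*

*Proof.* By (R3) and Lemma 7, $u\sim v$ is slowly varying. Also $u\le Cv$ everywhere, and $U([j,j+1))\le Cv(j)$ for $j\ge0$.

We first bound $Q_s[\tau_s]$. From the $k$th ladder epoch until just before the next one, $S_n\le H_k$. Under $P^*$ this period has mean length $\mu$ and is independent of $H_k$. So (6) and monotonicity of $v$ give, for large $s$,
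$$u(s)Q_s[\tau_s]=E^*\sum_{n<\tau_s}u(s-S_n)\le C\int_{[0,s)}v(s-x)\,U(dx)\le C\sum_{0\le j<s}v(j)\,v((s-j-1)^+)\le Csv(s)^2 .$$
The last inequality holds because one factor in each summand is $O(v(s))$. Thus $Q_s[\tau_s]\le Cb(s)$ for large $s$.

Fix $\varepsilon\in(0,1/4)$. Put $t=1-2\varepsilon$, $n=\lfloor tb(r)\rfloor$ and $A_r=\{\sup_{s\le t}|X_r(s)-s|\le\varepsilon\}$. On $A_r$ we have $\tau_r>n$ and $\varepsilon r\le r-S_n\le3\varepsilon r$, so $u(r-S_n)/u(r)\to1$ uniformly. By (6) and (15), $Q_r(A_r)\to1$.

On $A_r$ we have $\zeta_r>1-2\varepsilon$ and, by (11), $\|Y_r-Z_1\|_\infty\le6\varepsilon+\Delta_r/r$. Given $\mathcal F_n$, on $A_r$, the walk after time $n$ has law $Q_{r-S_n}$. Hence $Q_r[\tau_r-n;A_r]\le C\varepsilon b(r)$ for large $r$, with $C$ independent of $\varepsilon$. Now use (12) and Markov's inequality, and let $\varepsilon\downarrow0$. $\square$

## 5. The converse

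We return to the standing assumptions only. From the function $w$ alone we recover Cramér's condition, then regular variation, and then the local asymptotics.

**Proposition 9.** *If $\limsup_{r\to\infty}w(r)<1$, then (Cr) holds.*

*Proof.* Choose $\varepsilon\in(0,1/2)$ with $(1-2\varepsilon)^2>\limsup w$. If no ladder height lies in $[\varepsilon r,(1-\varepsilon)r]$, then $W_r\ge(1-2\varepsilon)^2$. So there are $c>0$ and $R_0$ such that, for $r\ge R_0$, this interval contains a ladder height with $Q_r$-probability at least $c$.

Let $M'$ be an independent copy of $M$. A union bound, the Markov property and (2) give
$$c\,\psi(r)\le\int_{[\varepsilon r,(1-\varepsilon)r]}U_G(dx)\,\psi(r-x)\le\frac{P(M+M'\ge r,\ M\wedge M'\ge\varepsilon r)}{1-p}.$$
Put $C_1=1/(c(1-p))$. For $r\ge R\ge R_0$ we obtain
$$P(M\ge r)\le C_1P(M+M'\ge r,\ M\wedge M'\ge\varepsilon R).$$
For continuous nondecreasing $f\ge0$ we have $E[f(M);M\ge R]=f(R)\psi(R)+\int_R^\infty\psi\,df$. Therefore
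$$E[f(M);M\ge R]\le C_1E[f(M+M');\,M\wedge M'\ge\varepsilon R]. \tag{18}$$

Take any $\theta\in\Theta$. Fix $R\ge R_0$ so large that $\eta:=e\cdot E[e^{\theta M};M\ge\varepsilon R]$ satisfies $4C_1\eta<1$. Note that $\eta>0$. For $L\ge0$ put
$$f_L(x)=\exp\big(\theta x+(x\wedge L)/R\big),\qquad J(L)=E[f_L(M);M\ge R].$$
The function $J$ is finite and continuous, and $J(0)<\eta$. We have $f_L(x+y)\le f_L(x)f_L(y)$ for $x,y\ge0$, and $E[f_L(M);\varepsilon R\le M<R]\le\eta$. So (18) gives
$$J(L)\le C_1(J(L)+\eta)^2 .$$
The value $J(L)=\eta$ is impossible, since it would give $1\le4C_1\eta$. By continuity, $J(L)<\eta$ for all $L$. Letting $L\to\infty$ shows that $\theta+1/R\in\Theta$.

So the bounded interval $\Theta$, which contains $0$, has no largest element. Lemma 5 gives (Cr). $\square$

**Proposition 10.** *If $w(r)\to(1-\alpha)/(1+\alpha)$ with $\alpha\in(0,1]$, then (Cr) holds and $m\in RV_{1-\alpha}$.*

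*Proof.* Proposition 9 gives (Cr). Put
$$A(\lambda)=\int_0^\infty e^{-\lambda r}r^2w(r)u(r)\,dr,\qquad B(\lambda)=\int_0^\infty e^{-\lambda r}r^2(1-w(r))u(r)\,dr .$$
By (8), $\int_0^\infty u=\infty$, so $\int_0^\infty r^2u(r)\,dr=\infty$. The convergence of $w$ therefore gives
$$A(\lambda)/B(\lambda)\to(1-\alpha)/(2\alpha),\qquad\lambda\downarrow0. \tag{19}$$

We compute $A$ from (7) and $r^2W_r=\sum\ell_j^2$, separating the last piece from the others:
$$A=\sum_{k\ge0}\Big(k(1-\phi)^{k-1}|\phi''|\,\hat z+(1-\phi)^k\hat z''\Big)=\frac{\hat z|\phi''|}{\phi^2}+\frac{\hat z''}{\phi}.$$
Since $A+B=\hat u''=(\hat z/\phi)''$,
$$B=\frac{2\hat z\,\phi'^2}{\phi^3}+\frac{2|\hat z'|\,\phi'}{\phi^2}.$$
By (8) and (9), in each formula the ratio of the second term to the first is $O(\phi)=o(1)$ as $\lambda\downarrow0$. Thus $A/B\sim\phi|\phi''|/(2\phi'^2)$, and (19) yields
$$\Big(\frac\phi{\phi'}\Big)'=1+\frac{\phi|\phi''|}{\phi'^2}\to\frac1\alpha .$$
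Also $\phi/\phi'\to0$, because $\phi(0+)=0$ and $\phi'$ is positive and decreasing. Integrating from $0$ gives $\lambda\phi'(\lambda)/\phi(\lambda)\to\alpha$. So $\phi$ is regularly varying at $0$ with index $\alpha$, and (10) applies. $\square$

**Proposition 11.** *Under the hypothesis of Proposition 10, $u\sim v$.*

*Proof.* For $\alpha=1$, use (R3) and Lemma 7. Let $\alpha<1$, so that Theorem 3 applies. We must show that $q_*:=\liminf q(r)$ is at least $1$. The idea is that, at levels where $q$ is nearly minimal, any atypically fast crossing consists essentially of one jump.

*A bound for fast crossings.* Since $\sum\ell_j=r$, we have $r^2(1-W_r)=\sum_{j\le N_r}\ell_j(r-\ell_j)$. The last term of this sum is $\sum_{j<N_r}\ell_j\ell_{N_r}$, which is at most $\sum_{j<N_r}\ell_j(r-\ell_j)$. Hence
$$r^2(1-W_r)\le2\sum_{j<N_r}\ell_j(r-\ell_j).$$
Formula (7) is symmetric in $y_1,\dots,y_k$, so
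$$\begin{aligned}
r^2u(r)\,Q_r[1-W_r;N_r\le n]&\le2\sum_{1\le k<n}k\int_{(0,r)}y(r-y)\,(K^{*(k-1)}*z)(r-y)\,K(dy)\\
&\le2n\int_{(0,r)}y\,(r-y)\,u(r-y)\,K(dy)\\
&\le 2n\,m_K(r)\sup_{s\le r}su(s).
\end{aligned}$$
Take $n=\lfloor tb(r)\rfloor$. Since $N_r\le\tau_r$ and $b(r)m_K(r)\le Cr$, we get, for large $r$ and all $t>0$,
$$Q_r[1-W_r;\zeta_r\le t]\le Ct\,\frac{\sup_{s\le r}su(s)}{ru(r)}\le C't\,\frac{q(r)}{\inf_{s\le r}q(s)}. \tag{20}$$
The second inequality uses $sv(s)\le\int_0^rv\le Crv(r)$ for $s\le r$. The constants do not depend on $t$.

*Choice of levels.* There are $r_k\to\infty$ such that $q(r_k)\to q_*$ and $q(r_k)/\inf_{s\le r_k}q(s)$ is bounded. To see this, note that $q\ge v$, so $q$ is bounded away from $0$ on bounded sets.

* If $q_*>0$, then $\inf q>0$, and any sequence realising the lower limit works.
* If $q_*=0$, choose $r_k\le k$ with $q(r_k)\le2\inf_{s\le k}q(s)$. Then $q(r_k)\to0$, which forces $r_k\to\infty$.

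*Conclusion.* By Theorem 3(a), (17) and Lemma 4,
$$Q_{r_k}[1-W_{r_k};\zeta_{r_k}>t]\to q_*E[1-\Phi(Z_\alpha);\zeta>t]\le q_*\frac{2\alpha}{1+\alpha}.$$
Adding (20) gives
$$\frac{2\alpha}{1+\alpha}=\lim_k\,(1-w(r_k))\le q_*\frac{2\alpha}{1+\alpha}+Ct .$$
Let $t\downarrow0$ to get $q_*\ge1$. $\square$

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.**

*(i)⇒(ii).* This follows from Lemma 4, since $W_r=\Phi(Y_r^a)$.

*(ii)⇒(iii).* This follows from Propositions 10 and 11.

*(iii)⇒(iv).* We have $Ee^{\theta M}=1+\theta\int_0^\infty e^{\theta r}\psi(r)\,dr$. Since $\alpha-1>-1$, condition (iii) gives $\Theta=[0,\gamma)$. Lemma 5 then gives (Cr) with this $\gamma$, so $u\in RV_{\alpha-1}$. By Karamata's theorems, $\hat u(1/r)\in RV_\alpha$. By (8) and (10), $m\in RV_{1-\alpha}$. Lemma 7(b) gives (SRT). If $\alpha\le1/2$, then (R2) and Lemma 6 show that $F$ satisfies (CD).

*(iv)⇒(i), with the joint convergence.* For $\alpha=1$ this is Proposition 8. For $\alpha<1$, Lemma 6 and (R2) give (SRT). Then $q\to1$ by Lemma 7(b), and Theorem 3(b) applies. $\square$

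**Proof of Theorem 2.** We have $Z(0)=0$, and $w(r)\to E\Phi(Z)$ by Lemma 4.

If $\bar Z$ takes a value $y\in(0,1)$, then $\Phi(Z)\le y^2+(1-y)^2<1$. So if $E\Phi(Z)=1$, then a.s. $\bar Z$ takes only the values $0$ and $1$. This is the first alternative.

Otherwise $E\Phi(Z)=(1-\alpha)/(1+\alpha)$ for a unique $\alpha\in(0,1]$. Then (i)–(iv) hold, and $(Y_r,\zeta_r)\Rightarrow(Z_\alpha,\zeta)$ by Theorem 1. Write $Y_r^a=Y_r(c_r\,\cdot)$ with $c_r=a(r)/b(r)$, and let $c\in[0,\infty]$ be a limit point of $c_r$.

If $c=0$, then $Z\equiv0$, which contradicts $\sup Z\ge1$. If $c=\infty$, tightness of $\zeta_r$ gives $Z(t)\ge1$ a.s. for a dense set of $t>0$, which contradicts right-continuity at $0$. So $0<c<\infty$, and $Z$ has the law of $Z_\alpha(c\,\cdot)$.

The time at which $Z$ hits $1$ then has the law of $\zeta/c$. This determines $c$, so $c_r\to c$. The two alternatives exclude each other because $E\Phi(Z_\alpha)<1$. $\square$
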